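# A short proof of the parametrization of all solutions to the suboptimal rational Leech problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frazho, ter Horst and Kaashoek described all contractive analytic solutions of $GX=K$, for stable rational $G,K$ with $T_GT_G^*-T_KT_K^*$ strictly positive, by a linear fractional map with explicit state space coefficients. We give a short, self-contained proof. The parametrization follows from one identity for a projection onto the kernel of $[\,T_G\ \ {-T_K}\,]$. The state space formulas, including the Riccati equation, follow from one $2\times2$ block elimination. We use no commutant lifting, Beurling–Lax theorem, co-isometric realization or spectral factorization, and we do not use Leech's theorem.

## 1. The theorem and its background

Let $H^2_r$ be the Hardy space of $\mathbb C^r$-valued functions on the unit disc $\mathbb D$. Write $T_\Phi$ for multiplication by an $H^\infty$ matrix function $\Phi$, and $E:\mathbb C^r\to H^2_r$ for the inclusion of the constants. Let $\mathcal S_{r\times s}$ be the set of analytic $r\times s$ matrix functions on $\mathbb D$ with $\|\Phi\|_\infty\le1$.

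Given $G\in H^\infty_{m\times p}$ and $K\in H^\infty_{m\times q}$, a *solution* of the Leech problem is an $X\in\mathcal S_{p\times q}$ with $GX=K$. Throughout we assume that
$$\Lambda:=T_GT_G^*-T_KT_K^*\ge\varepsilon I\quad\text{for some }\varepsilon>0 .$$

### Statement

Suppose that
$$[\,G(z)\ \ K(z)\,]=[\,D_1\ \ D_2\,]+zC(I-zA)^{-1}[\,B_1\ \ B_2\,],\tag{1}$$
where $A$ is stable (its eigenvalues lie in $\mathbb D$) and $(C,A)$ is observable. Define $P_j$ by $P_j-AP_jA^*=B_jB_j^*$, and put
$$P=P_1-P_2,\qquad R_0=D_1D_1^*-D_2D_2^*+CPC^*,\qquad \Gamma=B_1D_1^*-B_2D_2^*+APC^*.$$
For a matrix $Q$ write
$$\Delta=R_0-\Gamma^*Q\Gamma,\qquad C_0=\Delta^{-1}(C-\Gamma^*QA),\qquad A_0=A-\Gamma C_0 .\tag{2}$$
We call $Q$ a *stabilizing solution* if $\Delta>0$, $A_0$ is stable, and $Q$ satisfies the Riccati equation
$$Q=A^*QA+C_0^*\Delta C_0.\tag{3}$$
Such a $Q$ is Hermitian because $A$ is stable. Let $Q$ be the stabilizing solution, and let $Q_0$ be the one obtained when $B_2$ and $D_2$ are replaced by $0$. Let $\Theta_0$ be an injective matrix with
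$$\Theta_0\Theta_0^*=I_p-E^*T_G^*(T_GT_G^*)^{-1}T_GE.\tag{4}$$
Put
$$\begin{gathered}
\Xi=(Q^{-1}-P)^{-1},\qquad \Xi_0=(Q_0^{-1}-P_1)^{-1},\qquad \Omega=P\,\Xi\,Q^{-1},\\
C_j=D_j^*C_0+B_j^*QA_0\quad(j=1,2),\qquad \widehat D=D_2-\Gamma^*QB_2,\\
D_0=\Delta^{-1}\widehat D+C_0\Omega C_2^*,\qquad B_0=B_2-\Gamma\Delta^{-1}\widehat D+A_0\Omega C_2^* .
\end{gathered}$$
Define positive definite matrices $\Delta_0,\Delta_1$ by
$$\Delta_0^2=I+C_2\Omega C_2^*+\widehat D^*\Delta^{-1}\widehat D+B_2^*QB_2,\qquad
\Delta_1^2=I+\Theta_0^*B_1^*(\Xi-\Xi_0)B_1\Theta_0,\tag{5}$$
and set
$$\begin{aligned}
\Upsilon_{11}(z)&=\big(\Theta_0-zC_1(I-zA_0)^{-1}Q^{-1}\Xi B_1\Theta_0\big)\Delta_1^{-1},\\
\Upsilon_{21}(z)&=-zC_2(I-zA_0)^{-1}Q^{-1}\Xi B_1\Theta_0\,\Delta_1^{-1},\\
\Upsilon_{12}(z)&=\big(D_1^*D_0+B_1^*QB_0+zC_1(I-zA_0)^{-1}B_0\big)\Delta_0^{-1},\\
\Upsilon_{22}(z)&=\Delta_0+zC_2(I-zA_0)^{-1}B_0\,\Delta_0^{-1}.
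\end{aligned}\tag{6}$$

**Theorem 1.** *The stabilizing solutions $Q,Q_0$ exist and are unique, the matrices above are well defined, and $\Theta_0$ has $k=p-m$ columns. The formula*
$$X=(\Upsilon_{12}+\Upsilon_{11}Y)(\Upsilon_{22}+\Upsilon_{21}Y)^{-1}\tag{7}$$
*defines a bijection $Y\mapsto X$ from $\mathcal S_{k\times q}$ onto the set of all solutions.*

*The same holds if $\Theta_0$ is any matrix whose columns form a basis of $\ker D_1$, provided one takes*
$$\Delta_1^2=\Theta_0^*(I+B_1^*\Xi B_1)\Theta_0.\tag{8}$$

The first paragraph contains the main theorem of Frazho, ter Horst and Kaashoek [7, Theorem 1.1]. Their additional hypothesis, that $G(z)x\equiv0$ only for $x=0$, is not needed.

**A misprint.** The arXiv text of [7] has $D_2$ in place of $\widehat D$ in $B_0$ and in the constant term of $\Upsilon_{12}$. Its proof takes these matrices from Part I, where they read as above [6, Theorem 1.2].

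The correction is necessary. Take $G=[\,2+z\ \ \ 1\,]$ and $K=z$, with $A=0$ and $C=1$. Then $\Lambda\ge I$, $P=\Omega=0$, $R_0=5$, $\Gamma=2$ and $Q=1/4$. For $Y=0$ the misprinted formulas give $G(0)X(0)=\frac12\Delta_0^{-2}\neq 0=K(0)$.

### Previous proofs

Leech [9] proved that a solution exists if and only if $\Lambda\ge0$.

The proof in [7] starts from the parametrization of all contractive intertwining liftings [5, Theorem VI.6.1]. It transports this to the Hardy space through a Beurling–Lax inner function, converts the Redheffer form to the form (7), and then eliminates the inner function. For the state space formulas it imports the results of [6], which rest on Riccati theory.

The same authors later gave a proof without commutant lifting, for a more general interpolation problem [8]. They describe the solutions by co-isometric realizations, obtain a Redheffer-type formula, and specialize it using an auxiliary pair of complementary operators. That work already removes the additional hypothesis and proves injectivity.

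Ball and Bolotnikov [1, 2] treat such problems by Potapov's method of fundamental matrix inequalities. In both of these general approaches the coefficients involve the inverse of the Pick operator, here $\Lambda^{-1}$, so reaching (5) and (6) is a further task.

### What is new

The contribution is the proof, which is shorter for three reasons.

1. We write $\Upsilon$ down directly and obtain its one essential property, identity (15), from the uniqueness of a projection. No other parametrization has to be constructed and converted.
2. The parameter $Y$ solves an equation $aY=b$ in which $a(0)$ is injective. The natural contraction is therefore already densely defined, and no extension or lifting theorem is needed.
3. One block elimination, (20), produces both the stabilizing solution and the state space formulas.

The second paragraph of Theorem 1 is a by-product. It shows that the special factor (4) and the second Riccati equation, both required in [7], can be dropped.

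Several ideas are borrowed. Seeking $\Upsilon$ in a wandering subspace for an indefinite inner product is due to Ball and Helton [3]. The inequality in Step 4 is a form of Potapov's inequality, and the contraction there is built as in Douglas's lemma [4]. The operator $R$ and the expressions for $Q$ and $\Lambda^{-1}$ in Section 3 appear in [6]. No result of these papers is used.

### Conventions

Let $S$ be multiplication by $z$, and let $e_wf=f(w)$, so that $E=e_0^*$. Then $S^{*j}\to0$ strongly, and
$$S^*S=I,\quad SS^*+EE^*=I,\quad e_wS=we_w,\quad e_wT_\Phi=\Phi(w)e_w,\quad e_ze_w^*=(1-z\bar w)^{-1}I.$$
The only other fact we need about $H^2$ is the standard one that the bounded operators intertwining the shifts are the $T_\Phi$ with $\Phi\in H^\infty$, and that $\|T_\Phi\|=\|\Phi\|_\infty$.

We identify a matrix function $\Phi$ whose columns lie in $H^2$ with the operator $x\mapsto\Phi(\cdot)x$ into $H^2$. For example, $G=T_GE$. The symbol $\Phi^*$, without an argument, is the adjoint of this operator. Thus $\Phi^*\Psi$ is a constant Gram matrix and $\Phi\Phi^*$ is a finite rank operator. Pointwise adjoints are written $\Phi(z)^*$.

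## 2. The parametrization

In this section $G$ and $K$ need not be rational.

Since $T_GT_G^*\ge\varepsilon I$, the operator $T_G$ is onto, and hence so is $G(0)$. Thus $\ker G(0)$ has dimension $k=p-m$. Until Step 7, let $\Theta_0$ be *any* matrix whose columns form a basis of $\ker G(0)$. Put $N=S^*G\Theta_0$, so that $G\Theta_0=SN$.

Let $J=\operatorname{diag}(I_p,-I_q)$ and $J'=\operatorname{diag}(I_k,-I_q)$, and put
$$T=[\,T_G\ \ {-T_K}\,],\qquad \mathcal N=\ker T,\qquad L=JT^*\Lambda^{-1}=\begin{bmatrix}T_G^*\\T_K^*\end{bmatrix}\Lambda^{-1}.$$
We have $TS=ST$ and $TJT^*=\Lambda$, so
$$S\mathcal N\subset\mathcal N,\qquad TL=I,\qquad L^*J=\Lambda^{-1}T.\tag{9}$$
Define
$$\varphi=E\begin{bmatrix}\Theta_0\\0\end{bmatrix}-SLN,\qquad
\psi=E\begin{bmatrix}0\\I_q\end{bmatrix}+LK,\qquad
\Upsilon=\big[\,\varphi\Delta_1^{-1}\ \ \ \psi\Delta_0^{-1}\,\big],\tag{10}$$
where $\Delta_0,\Delta_1>0$ are given by
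$$\Delta_0^2=I+K^*\Lambda^{-1}K,\qquad \Delta_1^2=\Theta_0^*\Theta_0+N^*\Lambda^{-1}N.\tag{11}$$
Section 3 shows that these definitions agree with those of Theorem 1. Note that
$$\varphi(0)=\begin{bmatrix}\Theta_0\\0\end{bmatrix},\qquad
\psi(0)=\begin{bmatrix}G^*\Lambda^{-1}K\\ \Delta_0^2\end{bmatrix}.\tag{12}$$

**Theorem 2.** *With $\Upsilon=[\Upsilon_{ij}]$ given by (10), formula (7) is a bijection from $\mathcal S_{k\times q}$ onto the set of all solutions.*

### Step 1. The columns of $\Upsilon$

We claim that
$$T\Upsilon=0,\qquad \Upsilon^*J\Upsilon=J',\qquad \Upsilon^*JS\mathcal N=\{0\},\qquad \mathcal N=\operatorname{ran}\Upsilon+S\mathcal N.\tag{13}$$

First, $T\varphi=G\Theta_0-SN=0$ and $T\psi=-K+K=0$.

By (9), $L^*J$ vanishes on $\mathcal N$. Hence
$$\varphi^*JSf=0,\qquad \psi^*Jf=-[\,0\ \ I_q\,]f(0)\qquad(f\in\mathcal N).\tag{14}$$
The second formula gives $\psi^*JS\mathcal N=\{0\}$. With (12) it also gives $\psi^*J\varphi=0$ and $\psi^*J\psi=-\Delta_0^2$. Since $L^*JL=\Lambda^{-1}$, we have $\varphi^*J\varphi=\Delta_1^2$. This proves the second and third claims.

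By (12), $\Upsilon(0)$ is injective. It maps $\mathbb C^{k+q}$ into $\ker[\,G(0)\ \ {-K(0)}\,]$, which has dimension $k+q$, so it maps onto this kernel. Given $f\in\mathcal N$, we can therefore choose $c$ with $\Upsilon(0)c=f(0)$. Then $f=\Upsilon c+Sg$ for some $g\in H^2_{p+q}$, and $STg=0$ gives $g\in\mathcal N$. This proves the last claim.

### Step 2. The key identity

Call a selfadjoint operator $\Pi$ on $H^2_{p+q}$ *reproducing* if its range lies in $\mathcal N$ and $\Pi Jf=f$ for all $f\in\mathcal N$. There is at most one such operator, since any two satisfy
$$\Pi'=\Pi J\Pi'=(\Pi'J\Pi)^*=\Pi.$$
By (9), the operator
$$\Pi=J-L\Lambda L^*=(I-LT)J=(I-LT)J(I-LT)^*$$
is reproducing.

So is $\Pi'=\Upsilon J'\Upsilon^*+S\Pi S^*$. Indeed, its range lies in $\mathcal N$. By (13) we have $\Upsilon^*JS\Pi=0$, and hence $\Pi S^*J\Upsilon=0$. It follows that $\Pi'J\Upsilon=\Upsilon$, and that $\Pi'JSg=S\Pi Jg=Sg$ for $g\in\mathcal N$. By the last part of (13), $\Pi'J$ is the identity on $\mathcal N$.

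Therefore $\Pi'=\Pi$, that is,
$$\boxed{\ \Pi-S\Pi S^*=\Upsilon J'\Upsilon^*.\ }\tag{15}$$
Multiply by $e_z$ on the left and $e_w^*$ on the right. Since $\Pi\le J$, we obtain
$$\Upsilon(z)J'\Upsilon(w)^*=(1-z\bar w)\,e_z\Pi e_w^*,\qquad \Upsilon(z)J'\Upsilon(z)^*\le J\qquad(z,w\in\mathbb D).\tag{16}$$

### Step 3. Every parameter gives a solution

Let $Y\in\mathcal S_{k\times q}$. The lower right corner of the inequality in (16) says that
$$|\Upsilon_{22}(z)^*v|^2\ge|v|^2+|\Upsilon_{21}(z)^*v|^2\qquad(v\in\mathbb C^q).$$
If $(\Upsilon_{22}(z)+\Upsilon_{21}(z)Y(z))^*v=0$, then $|\Upsilon_{22}(z)^*v|\le|\Upsilon_{21}(z)^*v|$, so $v=0$. Thus the inverse in (7) exists at every point of $\mathbb D$.

For any analytic $p\times q$ function $X$, define $a$ and $b$, with $k$ and $q$ columns respectively, by
$$[\,a(z)\ \ {-b(z)}\,]=[\,I\ \ {-X(z)}\,]\,\Upsilon(z).\tag{17}$$
Clearing the denominator shows that **(7) is equivalent to $aY=b$.**

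Now let $X$ be given by (7). By (16),
$$I-X(z)X(z)^*\ \ge\ a(z)a(z)^*-b(z)b(z)^*=a(z)\big(I-Y(z)Y(z)^*\big)a(z)^*\ \ge\ 0 .$$
Also, $T\Upsilon=0$ means that $G\Upsilon_{1j}=K\Upsilon_{2j}$ for $j=1,2$, which gives $GX=K$. So $X$ is a solution.

### Step 4. Every solution has exactly one parameter

Let $X$ be a solution, and define $a,b$ by (17). By (12), $a(0)=\Theta_0\Delta_1^{-1}$, so $a(w)$ is injective for $w$ near $0$. Hence $aY=b$ has at most one analytic solution $Y$. We construct one in $\mathcal S_{k\times q}$.

Put $M=[\,I\ \ {-T_X}\,]$. Then $T=T_GM$, so $M(I-LT)=(I-MLT_G)M$. Consequently
$$M\Pi M^*=(I-MLT_G)(I-T_XT_X^*)(I-MLT_G)^*\ge0 .$$
Put $\alpha_w=e_w^*a(w)^*$ and $\beta_w=e_w^*b(w)^*$. By (16) and (17),
$$\alpha_z^*\alpha_w-\beta_z^*\beta_w=\frac{a(z)a(w)^*-b(z)b(w)^*}{1-z\bar w}=e_z\,M\Pi M^*\,e_w^* .$$
Hence $\|\sum_i\beta_{w_i}x_i\|\le\|\sum_i\alpha_{w_i}x_i\|$ for all finite families $w_i\in\mathbb D$, $x_i\in\mathbb C^p$.

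The vectors $\alpha_wx$ span a dense subspace of $H^2_k$. Indeed, if $h$ is orthogonal to all of them, then $a(w)h(w)=0$ for all $w$. So $h$ vanishes near $0$, and $h=0$.

Thus there is a contraction $Z:H^2_k\to H^2_q$ with $Z\alpha_w=\beta_w$ for all $w$. Since $S^*\alpha_w=\bar w\alpha_w$ and $S^*\beta_w=\bar w\beta_w$, we have $ZS^*=S^*Z$. Therefore $Z^*=T_Y$ for some $Y\in\mathcal S_{k\times q}$. The identity $\alpha_w^*T_YE=\beta_w^*E$ reads $a(w)Y(w)=b(w)$. This proves Theorem 2. ∎

## 3. The state space formulas

Now assume (1), and put $W(z)=C(I-zA)^{-1}$. By observability, $W$ is injective as an operator into $H^2_m$.

### Step 5. The Riccati equation

Identify $H^2_m$ with $\mathbb C^m\oplus H^2_m$ by the unitary map $f\mapsto(f(0),S^*f)$. Then
$$G=\begin{bmatrix}D_1\\WB_1\end{bmatrix},\qquad K=\begin{bmatrix}D_2\\WB_2\end{bmatrix},\qquad W=\begin{bmatrix}C\\WA\end{bmatrix},\qquad S\Lambda S^*=\begin{bmatrix}0&0\\0&\Lambda\end{bmatrix}.\tag{18}$$
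From $I=EE^*+SS^*$ we get $\Lambda=GG^*-KK^*+S\Lambda S^*$. Put $R=\Lambda+WPW^*$. Substituting (18) and using $B_1B_1^*-B_2B_2^*+APA^*=P$ gives
$$R=\begin{bmatrix}R_0&\Gamma^*W^*\\W\Gamma&R\end{bmatrix}.\tag{19}$$
In particular $S^*RS=R$, so
$$R=S^{*j}RS^j\ge\varepsilon I+WA^jPA^{*j}W^*\qquad(j\ge0).$$
Letting $j\to\infty$ gives $R\ge\varepsilon I$.

*Define* $W_0=R^{-1}W$ and $Q=W^*W_0>0$. The matrix $\Delta=R_0-\Gamma^*Q\Gamma$ is a Schur complement in (19), so $\Delta>0$. For any matrices $U,V$ of compatible sizes,
$$R^{-1}\begin{bmatrix}U\\WV\end{bmatrix}=\begin{bmatrix}d\\W_0(V-\Gamma d)\end{bmatrix},\qquad d=\Delta^{-1}(U-\Gamma^*QV),\tag{20}$$
as one checks by applying (19) to the right side.

Taking $(U,V)=(C,A)$ gives
$$W_0=\begin{bmatrix}C_0\\W_0A_0\end{bmatrix},\qquad\text{and hence}\qquad Q=W^*W_0=C^*C_0+A^*QA_0.\tag{21}$$
By (2), the last equation is just (3). Moreover $W_0A_0^j=S^{*j}W_0\to0$ and $W_0$ is injective, so $A_0$ is stable. Thus $Q$ is a stabilizing solution.

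For uniqueness, let $\tilde Q$ be another one, with associated matrices $\tilde C_0,\tilde A_0$. By (2),
$$A=A_0+\Gamma C_0,\qquad C=R_0C_0+\Gamma^*QA_0,$$
and likewise with tildes. Insert the versions with tildes into $Q=C^*C_0+A^*QA_0$, and those without into $\tilde Q=\tilde C_0^*C+\tilde A_0^*\tilde QA$. Subtracting leaves $Q-\tilde Q=\tilde A_0^*(Q-\tilde Q)A_0$. Since $A_0$ and $\tilde A_0$ are stable, $Q=\tilde Q$.

### Step 6. Evaluation of (10) and (11)

Since $\Lambda=R-WPW^*$, we have $\Lambda W_0=W(Q^{-1}-P)Q$. Hence $Q(Q^{-1}-P)Q=W_0^*\Lambda W_0>0$. So $\Xi$ exists, and $\Lambda^{-1}W=W_0Q^{-1}\Xi$. As $N=WB_1\Theta_0$, this gives
$$\Lambda^{-1}N=W_0Q^{-1}\Xi B_1\Theta_0,\qquad N^*\Lambda^{-1}N=\Theta_0^*B_1^*\Xi B_1\Theta_0.\tag{22}$$
In particular, the matrix $\Delta_1$ of (11) satisfies (8).

Next,
$$\Lambda^{-1}=R^{-1}+R^{-1}WPW^*\Lambda^{-1}=R^{-1}+W_0\Omega W_0^*.$$
By (18) and (21), $G^*W_0=C_1$ and $K^*W_0=C_2$. Thus (20), with $(U,V)=(D_2,B_2)$, gives
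$$\Lambda^{-1}K=\begin{bmatrix}\Delta^{-1}\widehat D\\W_0(B_2-\Gamma\Delta^{-1}\widehat D)\end{bmatrix}+W_0\Omega C_2^*=\begin{bmatrix}D_0\\W_0B_0\end{bmatrix}.\tag{23}$$
Apply $K^*$ to the middle expression and $G^*$ to the last one:
$$K^*\Lambda^{-1}K=\widehat D^*\Delta^{-1}\widehat D+B_2^*QB_2+C_2\Omega C_2^*,\qquad G^*\Lambda^{-1}K=D_1^*D_0+B_1^*QB_0.$$
So the matrix $\Delta_0$ of (11) satisfies (5). By (12), the function $\Upsilon$ of (10) has the constant term stated in (6).

For the remaining terms, (10), (22) and (23) give
$$S^*\varphi=-JT^*W_0\,Q^{-1}\Xi B_1\Theta_0,\qquad S^*\psi=JT^*W_0\,B_0.$$
The $j$-th Taylor coefficient of $JT^*W_0$ is
$$E^*S^{*j}JT^*W_0=E^*JT^*W_0A_0^j=\begin{bmatrix}G^*W_0\\K^*W_0\end{bmatrix}A_0^j=\begin{bmatrix}C_1\\C_2\end{bmatrix}A_0^j.$$
Summing the series yields (6). By Theorem 2, this proves Theorem 1 in the version with an arbitrary basis $\Theta_0$ and with (8).

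### Step 7. The normalization (4)

It remains to show that an injective $\Theta_0$ satisfying (4) has range $\ker G(0)$, and that (8) then agrees with (5).

Put $\Lambda_0=T_GT_G^*$. The operator $\Pi_0=I-T_G^*\Lambda_0^{-1}T_G$ is the orthogonal projection onto $\ker T_G$, and (4) says that $\Theta_0\Theta_0^*=(E^*\Pi_0)(E^*\Pi_0)^*$. Hence
$$\operatorname{ran}\Theta_0=\{f(0):T_Gf=0\}=\ker G(0).$$
For the last equality, note that if $G(0)v=0$, then $Ev-ST_G^*\Lambda_0^{-1}S^*Gv$ lies in $\ker T_G$ and has value $v$ at $0$. In particular, $\Theta_0$ has $k=p-m$ columns.

Given $x\in\mathbb C^k$, choose $u$ with $\Theta_0^*u=x$, and put $f=\Pi_0Eu$. By (4), $f(0)=\Theta_0x$ and $\|f\|=|x|$. The function $g=S^*f$ lies in $\operatorname{ran}T_G^*$, because $S^*E=0$ and $S^*T_G^*=T_G^*S^*$. Also $0=T_Gf=S(Nx+T_Gg)$. Therefore $g=-T_G^*\Lambda_0^{-1}Nx$. The equality $\|f\|^2=|f(0)|^2+\|g\|^2$, valid for every $x$, now reads
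$$I=\Theta_0^*\Theta_0+N^*\Lambda_0^{-1}N.$$

Finally, apply Steps 5 and 6 with $B_2=0$ and $D_2=0$, which is allowed since $\Lambda_0\ge\varepsilon I$. They show that $Q_0$ exists and is unique, that $\Xi_0$ is well defined, and, by (22), that $N^*\Lambda_0^{-1}N=\Theta_0^*B_1^*\Xi_0B_1\Theta_0$. Hence
$$\Theta_0^*\Theta_0=I-\Theta_0^*B_1^*\Xi_0B_1\Theta_0,$$
which turns (8) into the formula for $\Delta_1^2$ in (5). This completes the proof of Theorem 1. ∎

**Remark.** The $J$-inner property recorded in [7, Remark 1.2] also follows from (13). The Fourier coefficients of the integrable function $\Upsilon(\zeta)^*J\Upsilon(\zeta)$ on the unit circle are the matrices $\Upsilon^*JS^j\Upsilon$, $j\ge0$, and their adjoints. These equal $J'$ for $j=0$ and vanish otherwise. So $\Upsilon(\zeta)^*J\Upsilon(\zeta)=J'$ almost everywhere.
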